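\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[The density theorem for Mahler equations]{An elementary proof of the density theorem for regular singular Mahler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poulet proved that the values of the two connection matrices of a regular singular Mahler system, together with three local Galois groupoids, generate a Zariski-dense subgroupoid of the Galois groupoid. We give a short proof of this theorem by linear algebra. It uses neither Tannaka duality, nor Chevalley's theorem, nor the Galois theory of $q$-difference equations. A few more lines show that the local groupoid at $1$ and a single connection matrix already determine the Galois group.
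\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p\geq 2$ be an integer. By a Mahler system of rank $n$ we mean an equation
\begin{equation}\label{eq:Mahler}
Y(z^p)=A(z)Y(z),\qquad A\in\GL_n(\C(z)).
\end{equation}
Such equations go back to Mahler's work on transcendence \cite{Mah29}. By theorems of Philippon \cite{Phi15} and of Adamczewski and Faverjon \cite{AF17}, questions of algebraic independence for the values of their solutions reduce to the same questions for the solutions themselves. These are governed by a difference Galois group \cite{VDPS97,Roq18}, for which one would like explicit generators.

For a differential equation with regular singularities, Schlesinger's theorem \cite{Sch1895} provides such generators: the monodromy matrices. For $q$-difference equations their role is played by the values of Birkhoff's connection matrix, as shown by Etingof \cite{Eti95} in the regular case, and by van der Put and Singer \cite{VDPS97} and Sauloy \cite{Sau03} in the regular singular case. The Mahler counterpart is due to Poulet \cite{Pou23}. If \eqref{eq:Mahler} is regular singular at $0$, $1$ and $\infty$, then gauge transformations $W_0,W_1,W_\infty$ turn it into constant systems $A_0,A_1,A_\infty$. The unit circle separates the domains of $W_0$ and $W_\infty$, but $W_1$ is meromorphic in the whole plane of the variable $u=\log z$. This gives two connection matrices,
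$$M_0(u)=W_1(u)^{-1}W_0(e^u),\qquad M_\infty(u)=W_1(u)^{-1}W_\infty(e^u).$$
The quintuples $(A_0,A_1,A_\infty,M_0,M_\infty)$ with prescribed singularities form a category $\cC_{E_0,E_\infty}$, and Poulet's density theorem describes its Galois groupoid.

The proof in \cite{Pou23}, which is the only one we know, follows the method of \cite{Sau03} and has three prerequisites. First, $\cC_{E_0,E_\infty}$ is shown to be Tannakian, through an equivalence with Mahler systems and a study of the singularities of kernels. Second, Chevalley's criterion reduces density to a statement about stable families of lines. Third, Tannaka duality in the three local categories, which at the point $1$ rests on Sauloy's theory, turns such a family into three local subobjects, which are then glued.

Our proof needs none of the three. Its main point is that, once the eigenvalues of $A_1$ have been moved into the annulus $1\leq|c|<p$, Lagrange interpolation shows that a stable family of subspaces \emph{does not depend on $u$}. Stability then just says that the five matrices are block triangular, and the subobject is their upper left corner. Since this works for subspaces of any dimension, the linear span of an orbit can replace Chevalley's line.

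Several ingredients are borrowed. The plan of showing that stable families come from subobjects is that of \cite{Sau03,Pou23}, and the nonzero minor in Lemma \ref{lem:block} is the higher rank form of a nonzero entry chosen by Poulet. Shearing into the annulus is classical \cite{Sau00,Sau03}. The characters $c\mapsto|c|^t$ are those with which Sauloy twists Birkhoff's matrix (see \cite[Section 2.1]{Roq08}), and one of them is his loop $\gamma_2$. Lemma \ref{lem:criterion} is an elementary form of a standard criterion; compare \cite[Proposition 2.21]{DM82}. Everything we use is proved below.

\medskip

The paper is organized as follows. Section \ref{sec:local} recalls the local groupoids and exhibits the few arrows we need. Section \ref{sec:global} recalls the category of connection data and its Galois groupoid, and gives two ways of constructing objects. In Section \ref{sec:density} we prove Poulet's theorem, in which $\Gamma_{j,a}$ denotes the evaluation of $M_j$ at a point $a$ outside the prescribed singular set:

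\medskip

\noindent\textbf{Theorem \ref{thm:density}.} \emph{The local Galois groupoids $G_0,G_1,G_\infty$ and all the arrows $\Gamma_{0,a}$, $\Gamma_{\infty,b}$ generate a Zariski-dense subgroupoid of the Galois groupoid of $\cC_{E_0,E_\infty}$.}

\medskip

Two complements follow, on which this proof does not depend. Theorem \ref{thm:one}, which we have not seen in the literature, says that $G_0$, $G_\infty$ and all but one of the $\Gamma_{\infty,b}$ can be omitted. Appendix \ref{sec:appendix} recovers the fact that $\cC_{E_0,E_\infty}$ is Tannakian.

\section*{Notations}

The index $j$ always ranges over $\{0,\infty\}$. We write $\Delta_0$ for the open unit disk, $\Delta_\infty$ for the complement of its closure in $\mathbb{P}^1(\C)$, and $\cM(D)$ for the field of meromorphic functions on a domain $D$. The universal cover of $\C^\star$ is identified with $\C$ by the coordinate $u=\log z$, which is called $\widetilde{\log}$ in \cite{Pou23}. Thus $z\mapsto z^p$ becomes $u\mapsto pu$, and the half-planes
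$$\Sigma_0=\{\operatorname{Re}u<0\},\qquad \Sigma_\infty=\{\operatorname{Re}u>0\}$$
lie above $\Delta_0$ and $\Delta_\infty$. For $x>0$ and $t\in\C$ we set $x^t=e^{t\log x}$. We put $\tau=2\pi i/\log p$, so that $p^\tau=1$. The tensor product of matrices is the Kronecker product.

In each category below, an object $\cX$ has a rank $n\geq0$, and the fibre functors send it to $\C^n$. A \emph{tensor isomorphism}, or \emph{arrow}, $g:\omega\to\omega'$ between two such functors is a family of matrices $g(\cX)\in\GL_n(\C)$ such that
\begin{equation}\label{eq:arrow}
g(\cY)\,\omega(S)=\omega'(S)\,g(\cX),\qquad g(\cX\otimes\cY)=g(\cX)\otimes g(\cY)
\end{equation}
for all objects $\cX,\cY$ and all morphisms $S:\cX\to\cY$. These conditions imply $g(\cX\oplus\cY)=g(\cX)\oplus g(\cY)$, and $g(\mathbf 1)=1$ for the unit object $\mathbf 1$.

\section{The Local Groupoids}\label{sec:local}

\subsection{Powers of the modulus of a matrix}

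\begin{defin}
For $A\in\GL_n(\C)$ and $t\in\C$, let $|A|^t$ be the matrix which, for each eigenvalue $c$ of $A$, acts on the corresponding generalized eigenspace as the scalar $|c|^t$. We call $A$ \emph{reduced} if all its eigenvalues satisfy $1\leq|c|<p$.
\end{defin}

\begin{lem}\label{lem:lagrange}
If $A$ is reduced, then every $|A|^t$ is a polynomial in $|A|^\tau$.
\end{lem}

\begin{proof}
The map $x\mapsto x^\tau$ is injective on $[1,p)$. By Lagrange interpolation, there is a polynomial sending $|c|^\tau$ to $|c|^t$ for every eigenvalue $c$.
\end{proof}

\subsection{The local categories and their arrows}

The objects of the local categories $\cP^{(0)}$, $\cP^{(1)}$, $\cP^{(\infty)}$ are the invertible complex matrices.
\begin{itemize}
\item In $\cP^{(j)}$, a morphism $A\to B$ is a constant matrix $S$ with $SA=BS$. The fibre functor $\omega_j$ sends $S$ to $S$.
\item In $\cP^{(1)}$, a morphism $A\to B$ is a matrix $S$ over $\C[u,u^{-1}]$ with $S(pu)A=BS(u)$. For $a\in\C^\star$, the fibre functor $\omega_1^{(a)}$ sends $S$ to $S(a)$.
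\end{itemize}
The \emph{local Galois groupoids} $G_0$, $G_1$, $G_\infty$ consist of all arrows between these functors.

\begin{rem}
In \cite{Pou23} the morphisms are first defined as meromorphic germs, which gives the same categories. If $S=\sum S_ku^k$ satisfies $S(pu)A=BS(u)$, then
\begin{equation}\label{eq:coeff}
S_k\,(p^kA)=BS_k ,
\end{equation}
so $S_k=0$ except for the finitely many $k$ such that $p^kA$ and $B$ share an eigenvalue. If $S=\sum S_kz^k$ satisfies $S(z^p)A=BS(z)$, then $S_k\neq0$ forces $p\mid k$ and $S_{k/p}\neq0$, hence $k=0$.
\end{rem}

\begin{lem}\label{lem:local}
Let $a\in\C^\star$ and $t\in\C$. The rule $A\mapsto A$ defines arrows $\omega_j\to\omega_j$ and $\omega_1^{(a)}\to\omega_1^{(pa)}$. The rule $A\mapsto|A|^t$ defines an arrow $\omega_1^{(a)}\to\omega_1^{(p^ta)}$.
\end{lem}

\begin{proof}
The first assertion restates the definition of the morphisms. For the second, let $S=\sum S_ku^k:A\to B$. By \eqref{eq:coeff}, $S_k$ maps the generalized eigenspace of $A$ for $c$ into that of $B$ for $p^kc$. Hence $|B|^tS_k=p^{kt}S_k|A|^t$, and $|B|^tS(a)=S(p^ta)|A|^t$. Moreover $|A\otimes B|^t=|A|^t\otimes|B|^t$, because the tensor product of generalized eigenspaces for $c$ and $d$ lies in the generalized eigenspace for $cd$.
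\end{proof}

\section{The Global Category}\label{sec:global}

\subsection{Connection data}

We recall the definitions of \cite[Sections 5.2, 6.1 and 6.2]{Pou23}. Fix finite sets $E_j\subset\Delta_j\cap\C^\star$. Let $\widetilde{E_j}\subset\Sigma_j$ be the set of all $u$ such that, for some integer $k\geq0$, either $e^{p^ku}\in E_j$ or $e^u$ is the $p^k$-th power of an element of $E_j$. We only use that $\widetilde{E_j}$ is a countable subset of $\Sigma_j$. Put
$$U_j=\Sigma_j\setminus\widetilde{E_j},\qquad \Omega=\C^\star\setminus\big(\widetilde{E_0}\cup\widetilde{E_\infty}\big).$$

\begin{defin}
An object of rank $n$ of the category $\cC=\cC_{E_0,E_\infty}$ is a quintuple $\cX=(A_0,A_1,A_\infty,M_0,M_\infty)$, with $A_0,A_1,A_\infty\in\GL_n(\C)$ and $M_j\in\GL_n(\cM(\Sigma_j))$, such that:
\begin{itemize}
\item[(C1)] $M_j(pu)A_j=A_1M_j(u)$;
\item[(C2)] at every point of $U_j$, the matrix $M_j$ is holomorphic and its value is invertible;
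\item[(C3)] there are $W_1\in\GL_n(\cM(\C))$ and $W_j\in\GL_n(\cM(\Delta_j))$ such that $W_1(u)M_j(u)=W_j(e^u)$ on $\Sigma_j$ for both values of $j$.
\end{itemize}
A morphism from $\cX$ to $(B_0,B_1,B_\infty,N_0,N_\infty)$ is a triple $S=(S_0,S_1,S_\infty)$ of morphisms $S_j:A_j\to B_j$ in $\cP^{(j)}$ and $S_1:A_1\to B_1$ in $\cP^{(1)}$ such that
\begin{equation}\label{eq:morphism}
S_1M_j=N_jS_j .
\end{equation}
\end{defin}

Direct sums, tensor products and duals (inverse transposes) are taken componentwise. They preserve (C1) and (C2), and also (C3), as one sees by applying the same operation to $W_0,W_1,W_\infty$. We write $\langle\cX\rangle$ for the smallest full subcategory which contains $\mathbf 1$ and $\cX$ and is closed under these operations and under subobjects (hence, by duality, under quotients).

\subsection{The Galois groupoid}

\begin{defin}
The \emph{Galois groupoid} $G$ of $\cC$ consists of all arrows between the following functors, called its \emph{base points}:
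$$\omega_j:S\mapsto S_j,\qquad \omega_1^{(a)}:S\mapsto S_1(a)\quad(a\in\Omega).$$
\end{defin}

An arrow of $G_0$, $G_1$ or $G_\infty$ whose ends are base points is viewed as an arrow of $G$ by evaluating it on $A_0$, $A_1$ or $A_\infty$. For $a\in U_j$, the rule $\Gamma_{j,a}(\cX)=M_j(a)$ defines an arrow $\omega_j\to\omega_1^{(a)}$, by (C2) and \eqref{eq:morphism}. Let $H$ be the subgroupoid of $G$ generated by the local groupoids and the $\Gamma_{j,a}$. Naming arrows by their values on $\cX$, we see from Lemma \ref{lem:local} that $H$ contains
\begin{equation}\label{eq:list}
\begin{aligned}
A_j&:\omega_j\to\omega_j, &\qquad A_1&:\omega_1^{(a)}\to\omega_1^{(pa)} &&(a,\ pa\in\Omega),\\
M_j(a)&:\omega_j\to\omega_1^{(a)}\quad(a\in U_j), &\qquad |A_1|^t&:\omega_1^{(a)}\to\omega_1^{(p^ta)} &&(a,\ p^ta\in\Omega).
\end{aligned}
\end{equation}
The condition $a,pa\in\Omega$ holds, for instance, for $a=i$.

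\begin{defin}
For an object $\cX$ of rank $n$, let $G_\cX(\omega,\omega')\subset\GL_n(\C)$ be the set of the matrices $g(\cX)$, where $g$ is an arrow between the restrictions of $\omega$ and $\omega'$ to $\langle\cX\rangle$. A subgroupoid $K$ of $G$ containing all base points is \emph{Zariski-dense} if, for all $\cX$, $\omega$, $\omega'$, the set $\{h(\cX)\mid h\in K(\omega,\omega')\}$ is Zariski-dense in $G_\cX(\omega,\omega')$.
\end{defin}

This is the notion used in \cite[Section 6.3]{Pou23}. It implies that $K(\omega,\omega')$ is dense in the proalgebraic set $G(\omega,\omega')$, since every regular function on that set is a polynomial in the entries of a single $g(\cX)$.

\subsection{Two constructions of objects}

Let $\cX$ be an object of rank $n$. Take $T_0,T_\infty\in\GL_n(\C)$ and $T_1\in\GL_n(\C[u,u^{-1}])$ such that $B_1=T_1(pu)A_1T_1(u)^{-1}$ is constant. Then
$$\big(T_0A_0T_0^{-1},\ B_1,\ T_\infty A_\infty T_\infty^{-1},\ T_1M_0T_0^{-1},\ T_1M_\infty T_\infty^{-1}\big)$$
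is an object: (C1) is immediate, (C2) holds because $0\notin\Sigma_j$, and (C3) holds with $W_1T_1^{-1}$ and $W_jT_j^{-1}$. The triple $(T_0,T_1,T_\infty)$ is an isomorphism from $\cX$ to this object. When $T_1$ is constant, we call it a \emph{change of bases}.

\begin{lem}\label{lem:shear}
Every object is isomorphic to one in which $A_1$ is reduced.
\end{lem}

\begin{proof}
Take $T_0=T_\infty=I_n$. On the generalized eigenspace of $A_1$ for $c$, let $T_1(u)$ act as $u^{-k}$, where $k$ is the integer with $p^k\leq|c|<p^{k+1}$. On that space $B_1$ equals $p^{-k}A_1$, so $B_1$ is constant and reduced.
\end{proof}

Let $0\leq r\leq n$ and let $J_r=\left(\begin{smallmatrix}I_r\\0\end{smallmatrix}\right)$, of size $n\times r$. An $n\times n$ matrix $N$ is \emph{$r$-triangular} if its lower left block of size $(n-r)\times r$ vanishes. Equivalently, $NJ_r=J_rN'$, where $N'$ is the upper left $r\times r$ block of $N$.

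\begin{lem}\label{lem:block}
If the five matrices of $\cX$ are $r$-triangular, then $\cX'=(A_0',A_1',A_\infty',M_0',M_\infty')$ is an object, and $(J_r,J_r,J_r):\cX'\to\cX$ is a monomorphism.
\end{lem}

\begin{proof}
Conditions (C1) and (C2) pass to diagonal blocks. For (C3), note that $W_1J_r$ has rank $r$ over the field $\cM(\C)$. So there is a constant matrix $R$, selecting $r$ rows, such that $RW_1J_r$ is invertible. Then
$$\big(RW_1(u)J_r\big)\,M_j'(u)=RW_1(u)M_j(u)J_r=RW_j(e^u)J_r .$$
The left side is invertible, so $RW_jJ_r\in\GL_r(\cM(\Delta_j))$, and (C3) holds for $\cX'$. The five relations $NJ_r=J_rN'$ say that $(J_r,J_r,J_r)$ is a morphism. It is a monomorphism because $J_r$ is injective.
\end{proof}

\section{The Density Theorem}\label{sec:density}

\subsection{A density criterion}

Let $K$ be a subgroupoid of $G$ containing all base points.

\begin{defin}
A \emph{$K$-stable family} in an object $\cX$ is a choice of a subspace $V(\omega)\subset\omega(\cX)$ for each base point $\omega$, such that $h(\cX)V(\omega)=V(\omega')$ for every $h\in K(\omega,\omega')$. It \emph{comes from a subobject} if there is a monomorphism $J:\cX'\to\cX$ such that $V(\omega)$ is the image of $\omega(J)$ for every $\omega$.
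\end{defin}

By \eqref{eq:arrow}, both notions are preserved by isomorphisms of objects.

\begin{lem}\label{lem:criterion}
If every $K$-stable family, in every object, comes from a subobject, then $K$ is Zariski-dense in $G$.
\end{lem}

\begin{proof}
Fix $\cX,\omega,\omega'$ and a polynomial $f$ such that $f(h(\cX))=0$ for all $h\in K(\omega,\omega')$. We must show that $f$ vanishes on $G_\cX(\omega,\omega')$. A monomial of degree $d$ in the entries of a matrix $x$ is an entry of $x^{\otimes d}$. Hence
$$f(x)=\ell\,\big(x^{\otimes d_1}\oplus\cdots\oplus x^{\otimes d_m}\big)\,v$$
for some integers $d_1,\ldots,d_m\geq0$, some row $\ell$ and some column $v$. Put $\cY=\cX^{\otimes d_1}\oplus\cdots\oplus\cX^{\otimes d_m}$. Then $f(g(\cX))=\ell\,g(\cY)\,v$ for every arrow $g:\omega\to\omega'$ defined on $\langle\cX\rangle$.

For each base point $\eta$, let $V(\eta)$ be the span of the vectors $h(\cY)v$ with $h\in K(\omega,\eta)$. This is a $K$-stable family in $\cY$, with $v\in V(\omega)$ and $\ell\,V(\omega')=0$. It comes from a subobject $J:\cY'\to\cY$, which lies in $\langle\cX\rangle$. Writing $v=\omega(J)v'$, we obtain
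\[
f(g(\cX))=\ell\,g(\cY)\,\omega(J)\,v'=\ell\,\omega'(J)\,g(\cY')\,v'=0.\qedhere
\]
\end{proof}

\subsection{The regular singular case}

\begin{thm}[Poulet]\label{thm:density}
The subgroupoid $H$ generated by $G_0,G_1,G_\infty$ and by the arrows $\Gamma_{0,a}$ $(a\in U_0)$ and $\Gamma_{\infty,b}$ $(b\in U_\infty)$ is Zariski-dense in the Galois groupoid $G$ of $\cC_{E_0,E_\infty}$.
\end{thm}

\begin{proof}
Let $V$ be an $H$-stable family in an object $\cX$. By Lemma \ref{lem:criterion}, it suffices to show that $V$ comes from a subobject. By Lemma \ref{lem:shear}, we may assume that $A_1$ is reduced. We use only the arrows \eqref{eq:list}.

\emph{The family is constant.} Let $a,b\in\Omega$ and write $b=p^ta$. Since $p^\tau a=a$, the space $V(\omega_1^{(a)})$ is invariant under $|A_1|^\tau$. By Lemma \ref{lem:lagrange} it is invariant under the invertible matrix $|A_1|^t$, and therefore
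$$V(\omega_1^{(b)})=|A_1|^t\,V(\omega_1^{(a)})=V(\omega_1^{(a)}).$$
Let $r$ be the dimension of this space. Any one value of $M_j$ on $U_j$ maps $V(\omega_j)$ isomorphically onto it. After a change of bases, we thus have $V(\omega)=\C^r\times\{0\}$ for every base point $\omega$.

\emph{The object is triangular.} Stability now says that $A_0$, $A_1$, $A_\infty$ and all the $M_j(a)$, $a\in U_j$, are $r$-triangular. As $U_j$ is dense in $\Sigma_j$, the matrices $M_j$ are $r$-triangular too. By Lemma \ref{lem:block}, $V$ comes from a subobject.
\end{proof}

\subsection{One connection matrix is enough}

Condition (C3) lets us carry triangularity across the unit circle. This use of the solutions at $1$ is in the spirit of Sch\"afke and Singer \cite{SS19}, and the role of the $p^k$-th roots of unity recalls Rand\'e's theorem on natural boundaries \cite{Ran92}.

\begin{thm}\label{thm:one}
Let $Z\subset U_0$ have an accumulation point in $\Sigma_0$, and let $b\in U_\infty$. The subgroupoid $K$ generated by the arrows $A_1$ and $|A_1|^t$ of \eqref{eq:list}, the $\Gamma_{0,a}$ with $a\in Z$, and the single arrow $\Gamma_{\infty,b}$ is Zariski-dense in $G$. The same holds with $0$ and $\infty$ exchanged.
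\end{thm}

\begin{proof}
Let $V$ be a $K$-stable family in $\cX$. The first step of the previous proof needs only arrows of $K$, so we may assume that $V(\omega)=\C^r\times\{0\}$ for all $\omega$. Then $A_1$, $M_\infty(b)$ and the $M_0(a)$, $a\in Z$, are $r$-triangular. By the identity theorem, so is $M_0$.

The matrix $Q(u)=W_1(u+2\pi i)^{-1}W_1(u)$ is meromorphic on $\C$. By (C3), it equals $M_j(u+2\pi i)M_j(u)^{-1}$ on $\Sigma_j$. Thus it is $r$-triangular on $\Sigma_0$, hence everywhere. By (C1), for every $k\geq0$,
$$M_\infty(u+2\pi ip^{-k})\,M_\infty(u)^{-1}=A_1^{-k}\,Q(p^ku)\,A_1^{k},$$
so the left side is $r$-triangular. For large $k$ it is holomorphic at $u=b$, and we find that $M_\infty(b+2\pi ip^{-k})$ is $r$-triangular. These points accumulate at $b$, so $M_\infty$ is $r$-triangular. Finally, so is $A_j=M_j(pu)^{-1}A_1M_j(u)$. We conclude by Lemmas \ref{lem:block} and \ref{lem:criterion}. The argument is symmetric in $0$ and $\infty$.
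\end{proof}

\subsection{The regular case}

The corresponding statement in \cite[Section 6.3]{Pou23} uses the values of both connection matrices.

\begin{cor}
Let $\cX=(I_n,I_n,I_n,M_0,M_\infty)$ be an object of $\cC$, let $Z$ be as in Theorem \ref{thm:one}, and let $\omega=\omega_1^{(a)}$ with $a\in\Omega$. The matrices $M_0(a_1)M_0(a_2)^{-1}$, $a_1,a_2\in Z$, generate a Zariski-dense subgroup of the Galois group $G_\cX(\omega,\omega)$.
\end{cor}

\begin{proof}
The local generators of $K$ connect all the base points $\omega_1^{(c)}$ and take the value $I_n$ on $\cX$. In a word in the generators of $K$ that starts and ends at $\omega$, each passage through $\omega_\infty$ contributes $I_n$, and each passage through $\omega_0$ contributes some $M_0(a_1)M_0(a_2)^{-1}$. So these matrices generate $\{h(\cX)\mid h\in K(\omega,\omega)\}$, and Theorem \ref{thm:one} applies.
\end{proof}

\appendix

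\section{The Tannakian Structure}\label{sec:appendix}

The following result of \cite{Pou23} justifies the terms ``fibre functor'' and ``Galois groupoid''. It was not used above, and it follows from the same argument.

\begin{prop}
The category $\cC$ is a neutral Tannakian category over $\C$, and each base point is an exact faithful tensor functor.
\end{prop}

\begin{proof}
The category $\cC$ is an additive $\C$-linear rigid tensor category with $\operatorname{End}(\mathbf 1)=\C$. Its symmetry, evaluation and coevaluation morphisms are given, in all three components, by the same constant matrices as for vector spaces. By \eqref{eq:list}, the base points are isomorphic to one another. A morphism killed by all of them is zero, so each of them is faithful. If $\omega(S)$ is invertible for one base point, then it is invertible for all of them, and Lemma \ref{lem:local} shows that $S_1(a)$ is invertible for every $a\in\C^\star$. Then $\det S_1$ is a monomial, and $S$ is an isomorphism.

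Let $S:\cX\to\cY$ be any morphism. The kernels of the $\omega(S)$ form an $H$-stable family. By the proof of Theorem \ref{thm:density}, we may assume that they all equal $\C^r\times\{0\}$ and that the five matrices of $\cX$ are $r$-triangular. A morphism $T$ into $\cX$ satisfies $ST=0$ if and only if the last $n-r$ rows of its three components vanish, that is, if and only if it factors through the monomorphism of Lemma \ref{lem:block}. So kernels exist and are preserved by every $\omega$. By duality, the same is true of cokernels. Hence $\omega$ makes the canonical morphism from the coimage of $S$ to its image invertible, and that morphism is an isomorphism. Thus $\cC$ is abelian and every $\omega$ is exact.
\end{proof}

\end{document}
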